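\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}
\def\Aa{\mathcal A}\def\Cc{\mathcal C}\def\Ee{\mathcal E}
\def\Ff{\mathcal F}\def\Hh{\mathcal H}\def\Kk{\mathcal K}
\def\DD{\mathsf D}\def\VV{\mathsf V}
\def\e{\varepsilon}\def\g{\gamma}\def\G{\Gamma}
\def\la{\lambda}\def\z{\zeta}\def\vt{\vartheta}\def\om{\omega}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dom}{dom}\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Adiabatic Decomposition with Corners]
{Adiabatic Decomposition of the $\z$-determinant of the Dirac Operator.\\
The Case of Corners of Arbitrary Codimension}
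\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We cut a closed manifold along any number of transversally intersecting hypersurfaces with product structure and stretch all the cuts at the same rate. No invertibility is assumed on any piece, hypersurface or corner. We prove that the rescaled Dirac spectrum converges to the spectrum of a Dirac operator on the dual cube complex. Both the modulus and the phase of the $\z$-determinant decompose into contributions of the faces and the corresponding invariant of this limit operator. Resonances at zero energy create slowly decaying corrections, which pass from each codimension to the next. We control them by a non-oscillation theorem for linear differential systems, proved in the Appendix.
\end{abstract}

\maketitle

\section*{Results}

Let $D$ be a self-adjoint operator of Dirac type on a closed Riemannian manifold $M$ of dimension $n$. Its $\z$-determinant is built from three invariants:
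$$
{\det}_\z D=e^{\frac{i\pi}{2}(\z_{D^2}(0)-\eta_D(0))}\,({\det}_\z D^2)^{1/2},
\qquad {\det}_\z D^2=e^{-\z'_{D^2}(0)} .
$$
Zero eigenvalues are always omitted. The number $\z_{D^2}(0)+\dim\ker D$ is local. For the other two invariants one wants a pasting law, which recovers them from the parts into which $M$ is cut. Such laws are known for a cut along a closed hypersurface. They cannot be iterated, because a second cut which meets the first creates a corner. In this paper we treat any number of cuts.

Let $Y_1,\dots,Y_k$ be closed two-sided hypersurfaces in general position. For $I\subset\{1,\dots,k\}$ put $Y_I=\bigcap_{i\in I}Y_i$, with $Y_\emptyset=M$. We assume compatible product structures. That is, the $Y_i$ have bicollars whose intersections are products $[-1,1]^I\times Y_I$, the metric and the bundle are products there, and
\begin{equation}\label{e:prod}
\begin{gathered}
D=\sum_{i\in I}G_i\partial_{u_i}+D_I,\\
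G_i^*=-G_i,\qquad G_iG_j+G_jG_i=-2\delta_{ij},\qquad G_iD_I=-D_IG_i,
\end{gathered}
\end{equation}
with $G_i$ and $D_I$ independent of the normal variables $u_i$. \emph{This is our only assumption.} Inserting a cylinder $[-R,R]\times Y_i$ along each hypersurface in turn gives a manifold $M_R$ with an operator $D_R$.

For $k=1$ the limit $R\to\infty$ is well understood. Following Douglas and Wojciechowski \cite{DW}, Park and Wojciechowski decomposed ${\det}_\z D_R^2$, first for invertible operators \cite{PW1} and then with a tangential kernel \cite{PW2}. Related results are due to Hassell \cite{Ha} and to J.~M\"uller and W.~M\"uller \cite{MuMu}, and Loya and Park \cite{LP} obtained an exact formula. Hassell, Mazzeo and Melrose \cite{HMM1} showed that the eigenvalues of size $1/R$ are governed by an operator on an interval, whose $\eta$-invariant is the defect in the gluing law. For corners, M\"uller \cite{Mu} studied codimension two with an invertible corner operator, \cite{HMM2} treats the signature operator in codimension two, and Bunke \cite{Bu} works in any codimension with perturbations that make the face operators invertible. Such perturbations need not exist. We know of no earlier decomposition of the determinant with corners in the presence of kernels.

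\medskip

Cut $Y_I$ along the $Y_j$ with $j\notin I$ and attach half-infinite cylinders. We call a component $Z$ of the result a \emph{completed face} of codimension $d(Z)=|I|$. Those of codimension $0$ are the \emph{completed pieces}. The operator $D_I$ extends to an operator $D_Z$. Let $x_j\ge0$ be the coordinate along the cylinders attached at $Y_j$, extended by $0$, and let $r=|x|$. Put
$$
K_Z=\{\phi\mid D_Z\phi=0,\ (1+r)^{-\e}\phi\in L^2\text{ for every }\e>0\}.
$$
We shall see that $K_Z$ has finite dimension. After a normalization it defines a Hermitian space $\mathsf K_Z$ of the same dimension, on which the $G_i$, $i\in I$, act. If $K_Z\subset L^2$, then $\mathsf K_Z$ is just the $L^2$-kernel.

When distances are divided by $R$, the manifold $M_R$ collapses to a cube complex with one cube $[-1,1]^{d(Z)}$ for each $Z$. Our first result is that the operator has a limit as well.

\begin{thm}\label{t:spec}
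There is a self-adjoint operator $\DD$ with compact resolvent on
$$
\Hh_M=\bigoplus_Z L^2\bigl([-1,1]^{d(Z)};\mathsf K_Z\bigr),
$$
equal to $\sum_iG_i\partial_{u_i}$ on smooth sections with compact support in an open cube, such that the eigenvalues of $RD_R$ converge with multiplicities to those of $\DD$.
\end{thm}

Let $h=\dim\ker\DD$. Exactly $h$ eigenvalues of $D_R$ are $o(1/R)$. We call them \emph{small}, and we write ${\det}^*_\z D_R^2$ for the determinant with these eigenvalues omitted.

The integral of the heat density of $D_Z^2$ at time $\tau$ over $\{\max x_j\le L\}$ is a polynomial in $L$, up to a term which vanishes as $L\to\infty$. The constant term $\Theta_Z(\tau)$ of this polynomial is the $b$-heat trace. The main result of the paper is the following.

\begin{thm}\label{t:det}
The limit $c_Z=\lim_{\tau\to\infty}\Theta_Z(\tau)$ exists for every $Z$, and $\z_{\DD^2}$ is meromorphic and regular at $0$. Put
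$$
\ell_Z(R)=-\frac{d}{dz}\Big|_{z=0}\frac1{\G(z)}\int_0^{R^2}
\tau^{z-1}\,\frac{\Theta_Z(\tau)-c_Z}{(4\pi\tau)^{d(Z)/2}}\,d\tau ,
$$
and $\ell_Z=\ell_Z(\infty)$ if $d(Z)\ge1$. Then
\begin{align*}
\lim_{R\to\infty}\Bigl\{\ln\bigl(R^{-2h}{\det}^*_\z D_R^2\bigr)
&-\sum_{d(Z)\ge1}(2R)^{d(Z)}\ell_Z\\
&-\sum_{d(Z)=0}\bigl(\ell_Z(R)-2c_Z\ln R\bigr)\Bigr\}=\ln{\det}_\z\DD^2 .
\end{align*}
\end{thm}

Every term in the two sums depends on a single face, so the whole interaction between the faces is carried by $\DD$. For a piece, $\ell_Z(R)$ is the logarithm of its $b$-determinant, truncated at time $R^2$. It is $o(\ln R)$, but we do not claim that it converges. All these terms cancel in the following ratio.

\begin{cor}\label{c:paste}
Suppose that $(M,D)$ and $(M',D')$ have the same completed pieces, pasted in different ways. Then
$$
\lim_{R\to\infty}R^{2(h'-h)}\,
\frac{{\det}^*_\z D_R^2}{{\det}^*_\z (D'_R)^2}
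=\frac{{\det}_\z\DD^2}{{\det}_\z(\DD')^2}.
$$
\end{cor}

For the phase we obtain a formula on $M$ itself. Write $\bar\eta=\frac12(\eta(0)+\dim\ker)$. Let $X$ be the disjoint union of the completed pieces, and put
\begin{gather*}
\Xi(\tau)=\int_X\tr\bigl(D_Xe^{-\tau D_X^2}\bigr)(p,p)\,dp,\\
\eta_X(R)=\frac1{\G(\frac{z+1}2)}\int_0^{R^2}\tau^{\frac{z-1}2}\,\Xi(\tau)\,d\tau\Big|_{z=0}.
\end{gather*}

\begin{thm}\label{t:eta}
The limit $\eta_X=\lim_{R\to\infty}\eta_X(R)$ exists, the $\eta$-function of $\DD$ is entire, and
$$
\bar\eta(D)=\tfrac12\eta_X+\bar\eta(\DD)\mod\Z .
$$
\end{thm}

The difficulty lies in the existence of the limits, and it comes from the elements of $K_Z$ which are not in $L^2$. These first occur when two hypersurfaces meet. For example, the Dirac operator on the plane with one unit of magnetic flux has a solution of size $1/r$. Normalized on the disc of radius $R=e^t$, it has norm about $t^{-1/2}$ on the outer half of the disc. This error is not integrable in $t$. One codimension higher it becomes a coefficient of the differential equation in $t$ which governs the growth of solutions. Those solutions supply the coefficients at the next step, and so on. An oscillation at any step, however slow, could destroy the limit. We show that, up to errors $O(t^{-N})$, all these functions lie in one Hardy field.

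In Section 1 we localize the heat trace. Section 2 sets up an induction on the number of hypersurfaces, and Sections 3 and 4 carry it out. In Section 5 we prove the results stated above. The Appendix is independent of the rest of the paper.

\begin{rem}
Several of our tools have well-known sources. The localization uses finite propagation speed, as in \cite{CGT,PW2}. The induction over cones follows Cheeger \cite{Ch}. The exceptional weights and the periodic symbol in Section 3 are modelled on \cite{LM,Ta}. Theorem \ref{t:spec} is an analogue, for complexes of any dimension, of Grieser's theorem on graph neighborhoods \cite{Gr}. For conic and fibered ends with smooth links, much finer descriptions of the low energy resolvent are given in \cite{GS,KR}.
\end{rem}

\section{Finite Propagation Speed. Reduction to the Faces}

A \emph{model} is a finite disjoint union $X$ of completed faces of equal dimension, with its operator, again denoted by $D$, and its coordinates $x=(x_1,\dots,x_k)$. It has bounded geometry, and $x$ is proper. Writing $x_I>0$ when $x_i>0$ for all $i\in I$, we have
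$$
\{x_I>0\}=(0,\infty)^I\times X_I,\qquad D=\sum_{i\in I}G_i\partial_{x_i}+D_I .
$$
Here $X_I$ is a model with coordinates $x_{I^c}$, and the signs of the $G_i$ are adjusted to the $x_i$. We denote by $D^{(I)}$ the same expression on $\R^I\times X_I$.

If $X$ is the union of the completed pieces of $M$, then $X_I$ consists of $2^{|I|}$ copies of the union $Z_I$ of the completed faces of $Y_I$. The manifold $M_R$ is glued from $\{\max x_i\le R\}\subset X$, so $x$ is defined on $M_R$ too. It is covered by the open sets
\begin{equation}\label{e:charts}
O_I=(-R,R)^I\times\{p\in Z_I\mid x_j(p)<R\text{ for }j\notin I\}.
\end{equation}

A \emph{box} of side $s$ in $\R^j\times X$ or in $M_R$ is the inverse image of a cube of side $s$ under the map formed by the Euclidean coordinates and $x$. We write $\|\cdot\|_p$ for the Schatten norms.

\begin{lem}\label{l:weyl}
On $\R^j\times X$ the following bounds are equivalent. Each is required for some $C$ and some integer $p$, for all $s\ge1$, and for all boxes $B$ of side $s$:
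\begin{gather*}
{\rm(a)}\ \ \|1_B(sD-i)^{-1}\|_p\le C,\qquad
{\rm(b)}\ \ \|1_B(sD-i)^{-p}\|_1\le C,\\
{\rm(c)}\ \ \Tr 1_Be^{-s^2D^2}1_B\le C .
\end{gather*}
The same holds on $M_R$, uniformly for $1\le s\le R$.
\end{lem}

\begin{proof}
Assume (a), and put $T=(sD-i)^{-1}$. Let $\varrho=e^{-\delta/(2ps)}$, where $\delta$ is the coordinate distance from the center of $B$. Summing over boxes gives $\|\varrho T\|_p\le C$. Since $\|[sD,\ln\varrho]\|\le1/(2p)$, the operator $\varrho^lT\varrho^{-l}$ is $T$ times a uniformly bounded operator for $l\le p$. Now
$$
\varrho^pT^p=(\varrho\cdot\varrho^{p-1}T\varrho^{1-p})\cdots(\varrho\cdot\varrho T\varrho^{-1})(\varrho T),
$$
and H\"older's inequality gives (b). Clearly (b) implies (c).

Assume (c). For $\la\ge1$ cover $B$ by boxes of side $\max(1,s/\la)$, and use bounded geometry when $s<\la$. This gives $\|1_B1_{\{|sD|\le\la\}}\|_2^2\le C\la^q$ for a fixed $q\ge2$. The $p$-norm of this operator is then at most $C\la^{q/p}$. A dyadic sum in $\la$ gives (a) for $p>q$.
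\end{proof}

Bound (c) passes from $X$ to $\R^j\times X$. Bound (a) is local: it says that the sections supported in a box, with the graph norm of $sD$, embed into $L^2$ with bounded $p$-norm. Hence, if the bounds hold on all models, they hold on $M_R$, by a partition of unity subordinate to \eqref{e:charts}. We prove them for all models in Theorem \ref{t:ind}. That proof does not use the next proposition.

Let $k^I_\tau$ be the pointwise trace of the heat kernel of $(D^{(I)})^2$, and put
$$
\kappa_\tau^X=\sum_I(-1)^{|I|}1_{\{x_I>0\}}k^I_\tau .
$$

\begin{prop}\label{p:loc}
Assume the bounds of Lemma \ref{l:weyl} on all models. Then $\Theta_X(\tau)=\int_X\kappa^X_\tau$, and
\begin{equation}\label{e:tail}
\int_{\max x_i>L}|\kappa^X_\tau|\le Ce^{-cL^2/\tau}\qquad
\text{for }L\ge\max(1,\sqrt\tau).
\end{equation}
The integral defining $\Xi$ converges absolutely. For $R\ge1$ and $\tau\le R^2$,
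\begin{align}
\Tr e^{-\tau D_R^2}&=\sum_Z\frac{(2R)^{d(Z)}}{(4\pi\tau)^{d(Z)/2}}\,\Theta_Z(\tau)
+O(e^{-cR^2/\tau}),\label{e:heat}\\
\Tr D_Re^{-\tau D_R^2}&=\Xi(\tau)+O(\tau^{-1/2}e^{-cR^2/\tau}).\label{e:odd}
\end{align}
\end{prop}

\begin{proof}
Cutting off the Fourier transform, write $e^{-\tau\la^2}=f_0(\la)+f_1(\la)$, where $\widehat f_0$ is supported in $[-L/4,L/4]$ and
$$
|f_1(\la)|\le Ce^{-cL^2/\tau}(1+L^2\la^2)^{-p}.
$$
The kernel of $f_0(D)$ at a point of the diagonal depends only on the $L/4$-neighborhood of the point. The kernel of $f_1(D)$ is estimated by (b). So suppose that two of our operators agree on the $L/4$-neighborhood of a subset of a box of side $L$. Then their heat densities differ on this subset by $O(e^{-cL^2/\tau})$ in $L^1$. The same holds for the function $\sqrt\tau\la e^{-\tau\la^2}$.

On the set $L\le x_i=\max x_j\le2L$, compare the terms $I$ and $I\cup\{i\}$ of $\kappa^X_\tau$. A dyadic sum gives \eqref{e:tail}. By M\"obius inversion,
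$$
k_\tau^\emptyset=\sum_I1_{\{x_I>0\}}(4\pi\tau)^{-|I|/2}\kappa_\tau^{X_I},
$$
and therefore
$$
\int_{\max x_i\le L}k^\emptyset_\tau
=\sum_I\frac{L^{|I|}}{(4\pi\tau)^{|I|/2}}\int_{X_I}\kappa^{X_I}_\tau+O(e^{-cL^2/\tau}).
$$
This identifies $\Theta_X$.

Now take $L=R$. On the set where $x_i\ge R/2$ exactly for $i\in I$, compare both $M_R$ and $X$ with $\R^I\times Z_I$. This gives \eqref{e:heat} and \eqref{e:odd}. Finally, the density of $De^{-\tau D^2}$ vanishes on $\R\times X_i$, since the Gaussian is even and $G_iD_i=-D_iG_i$. Hence on $X$ it has a Gaussian tail.
\end{proof}

By \eqref{e:tail} with $L=1$, the function $\Theta_Z$ has an expansion in powers of $\tau^{1/2}$ as $\tau\to0$. Thus $\ell_Z(R)$ is defined once $c_Z$ exists. By \eqref{e:odd} and the regularity at $0$ of the $\eta$-function on a closed manifold \cite{Gi}, the number $\eta_X(R)$ is defined too.

\section{Admissible Families. The Induction}

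From now on the length scale is $e^t$, a dot denotes $d/dt$, and limits are taken as $t\to+\infty$.

\subsection*{Tame functions}
In the Appendix we fix a field $\Ff$ of germs at $+\infty$ of real functions. It contains $t$ and the constants. It is closed under differentiation, integration, exponentials, semialgebraic functions, and substitution of germs tending to $0$ into convergent power series. Its elements are eventually monotone, so any two of them are comparable in size. The letter $\om$ denotes an integrable element of $\Ff$ with $\om\ge t^{-2}$, which may change from line to line.

Let $A$ be a bounded function on $\R$ with values in a Banach space. It is \emph{negligible} if it is $O(t^{-N})$ for all $N$. It is \emph{tame} if for every $N$
$$
A(t)=a(h_1(t),\dots,h_l(t))+O(t^{-N}),
$$
where $a$ is a convergent power series, $h_j\in\Ff$ and $h_j\to0$. The data $a$, $l$, $h_j$ may depend on $N$. A tame function has a limit. Tameness is preserved by bounded real-multilinear maps, and by maps analytic near the limit, such as inversion. A bounded scalar function is tame exactly when it is within $O(t^{-N})$ of $\Ff[i]$ for all $N$.

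If $A$ depends on a parameter, \emph{uniformly} tame means tame with values in the space of bounded functions of the parameter. If the parameter has a size $L\ge0$, we say that a property holds \emph{moderately in $L$} if, for each $\eta>0$, it holds uniformly after multiplication by $e^{-\eta L}$.

\begin{lem}\label{l:tame}
Let $A$ be tame.

{\rm(a)} $\|A(t+\la)-A(t)\|\le\la\om(t)+Ct^{-4}$ for $0\le\la\le1$ and large $t$.

{\rm(b)} Moderately in $|m|$, the function $A(t+m)$ is tame and $A(t+m)-A(t)=O(1/t)$.

{\rm(c)} Let $0<F\in\Ff$ with $\dot F/F\to\g$, and extend $F$ to $\R$ so that it is a multiple of $e^{\g t}$ near $-\infty$. Then $e^{-\g m}F(t+m)/F(t)$ is tame, moderately in $|m|$.
\end{lem}

\begin{proof}
If $h\in\Ff$ is bounded, then $\dot h$ is monotone and integrable. This gives (a). It also shows that $t\dot h$ is bounded, and by induction $h^{(j)}=O(t^{-j})$.

In (b) and (c) the weight $e^{-\eta|m|}$ makes the range $|m|>t^{1/4}$ negligible. In the remaining range, (b) follows from Taylor's formula for $a(h(t+m))$. For (c) put $h=\dot F/F-\g$. The ratio is
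$$
e^{mh(t)}\exp\bigl(\tfrac12m^2\dot h(t)+\tfrac16m^3\ddot h(t)+\cdots\bigr).
$$
Expand the second factor to finite order. The functions $m^je^{mh-\eta|m|}$ are power series in $h$, convergent uniformly in $m$ for $|h|<\eta$.
\end{proof}

The next statement is proved in the Appendix.

\begin{prop}\label{p:ode}
Let $B$ and $g$ be tame matrices. Assume that $B\to\g\,{\rm Id}$ with $\g$ real, that $g$ is Hermitian with a positive definite limit, and that $gB-B^*g=O(\om)$. Let $y$ be an eventually nonzero $C^1$ function such that $|\dot y-By|/|y|$ is negligible. Then there is $0<E\in\Ff$ with $\dot E/E\to\g$ such that $y/E$ is tame and has a nonzero limit.
\end{prop}

\subsection*{Dilations}
Fix a model $X$ with $k$ coordinates. Put $H=L^2(X)$ and $H_\g=(1+r)^\g H$. For a function $f$ of $x$ write $f_t=f(e^{-t}x)$. A \emph{cut-off} is a real smooth function, even in each variable and bounded with all its derivatives. It is \emph{annular} if its support is compact and does not contain $0$. Fix a radial nonincreasing cut-off $\chi$, equal to $1$ for $r\le1$ and to $0$ for $r\ge2$. Put $\theta_t=\chi_t-\chi_{t-1}$.

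Dilation of all the $x_i$ by $e^m$ defines a unitary group $U_m$ on $H$, with
$$
U_mf_tU_{-m}=f_{t+m},\qquad
\frac d{dm}U_{-m}=U_{-m}\VV,\qquad
\VV=\sum_i\bigl(x_i\partial_{x_i}+\tfrac121_{\{x_i>0\}}\bigr).
$$
The section $x_i\psi$ is supported in the $i$-th cylinder, where $D^2=-\partial_{x_i}^2+D_i^2$. Thus $\|\partial_{x_i}(x_i\psi)\|\le\|D(x_i\psi)\|$, and for compactly supported $\psi$
\begin{equation}\label{e:V}
\|\VV\psi\|\le C(\|rD\psi\|+\|\psi\|).
\end{equation}
Let $\mathsf c=\sum x_iG_i$. By \eqref{e:prod} we have $\mathsf c^2=-r^2$ and $D\mathsf c+\mathsf cD=-2\VV$. For a radial cut-off $w$ we have $[D,w]=r^{-1}(\partial_rw)\mathsf c$. Hence
\begin{equation}\label{e:virial}
D\,w_t\mathsf c+w_t\mathsf c\,D=-2w_t\VV+\dot w_t .
\end{equation}
This identity is the source of the symmetry required in Proposition \ref{p:ode}.

\subsection*{Admissible families}
A \emph{normalized kernel} for $X$ consists of a finite basis $\phi_a$ of $K=K_X$ and positive nondecreasing functions $F_a\in\Ff$, constant near $-\infty$, with $\dot F_a/F_a\to0$. We require that the map
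$$
\Phi_t:\C^{\dim K}\to K,\qquad e_a\mapsto\phi_a/F_a(t),
$$
have a tame Gram matrix $\Phi_t^*\chi_t^2\Phi_t$ with a positive definite limit. This limit makes $\C^{\dim K}$ a Hermitian space $\mathsf K_X$.

A linear map of $K$ which preserves the norms $\|\chi_t\phi\|$ has, with respect to normalized kernels, a bounded matrix over $\Ff[i]$. So the matrix is tame. This applies to the action of $G_i$ on $K_{X_I}$ for $i\in I$, whose limit is the action on $\mathsf K_{X_I}$. It also applies to the identity map, so the notions below do not depend on the choice of normalized kernels.

Let $\Phi^I$ be a normalized kernel for $X_I$. Consider functions $f$ with $\sup|f(x)|\le1$, with Lipschitz constant at most $e^L$, and with support in
$$
\{x_i\ge e^{-L}\text{ for }i\in I,\quad x_j\le e^L\text{ for }j\notin I\}.
$$
Let $L(f)$ be the least such $L\ge0$. An \emph{atom of type $I$} is a map
$$
a^I(t,f):L^2(\R^I;\mathsf K_{X_I})\to H,\qquad
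u\mapsto f_t\,e^{-t|I|/2}\,\Phi^I_t\,u(e^{-t}x_I).
$$
By Lemma \ref{l:tame}(c) it is bounded, moderately in $L(f)$. We regard all atoms as defined on the direct sum of their domains.

A bounded family $S(t)$ of operators from a fixed Hilbert space to $H$ is \emph{admissible} if, for some $\e>0$,
\begin{equation}\label{e:adm}
S(t)=\sum_{\nu=1}^\infty e^{-\e L(f_\nu)}a^{I_\nu}(t,f_\nu)B_\nu(t)+\text{negligible},
\end{equation}
where $(B_\nu)$ is tame with values in $\ell^1$. It is admissible \emph{off the vertex} if all $I_\nu$ are nonempty. For uniform admissibility we require a common $\e$, uniform tameness of $(B_\nu)$ and a uniformly negligible remainder. The $I_\nu$ and $f_\nu$ may depend on the parameter.

Let $\Aa$ be the set of families $S'(t)S(t)^*$ with $S,S'$ admissible. Define $\Aa^0$ in the same way from families admissible off the vertex. Finally put $\delta_\la S(t)=U_{-\la}S(t+\la)-S(t)$, and consider the estimate
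\begin{equation}\label{e:berry}
\|S(t)^*\delta_\la S'(t)\|\le\la\om(t)+C(\la^2+t^{-4}),\qquad0\le\la\le1,\ t\text{ large}.
\end{equation}

\begin{thm}\label{t:ind}
Every model $X$ has the following properties.

{\rm(i)} It has a normalized kernel $\Phi$. The family $\theta_t\Phi_t$ is admissible off the vertex and tends to $0$. Estimate \eqref{e:berry} holds for $S=S'=\chi_t\Phi_t$.

{\rm(ii)} $(e^tD-i)^{-1}\in\Aa$.

{\rm(iii)} The bounds of Lemma \ref{l:weyl} hold.
\end{thm}

If $k=0$, then $X$ is closed, $U_m={\rm Id}$, and we take $F_a=1$. The resolvent is $i$ times the projection onto $\ker D$, up to $O(e^{-t})$, so the theorem holds.

\emph{Until the end of Section 4 we assume the theorem for all $X_I$ with $I\neq\emptyset$.} In the rest of this section ``admissible'' and $\Aa$ are at first to be read as ``admissible off the vertex'' and $\Aa^0$. Once (i) is known for $X$, the same proofs remove this restriction.

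\begin{lem}\label{l:ops}
{\rm(a)} If the $S_j$ are uniformly admissible and $(B_j)$ is tame in $\ell^1$, then $\sum S_jB_j$ is admissible.

{\rm(b)} If $S$ is admissible, so is $S(t+m)$, moderately in $|m|$. So is $g_tS$, moderately in $L$, for $|g|\le1$ with Lipschitz constant at most $e^L$.

{\rm(c)} If $f$ vanishes for $|x_{I^c}|\le e^{-L}$, then $a^I(t,f)$ is admissible, moderately in $L+L(f)$, with atoms whose types strictly contain $I$.

{\rm(d)} For a cut-off $g$, the operator $e^t[D,g_t]$ preserves admissibility.

All four statements hold uniformly in additional parameters.
\end{lem}

\begin{proof}
Part (a) is immediate. For (b), note that $\e$ in \eqref{e:adm} can always be decreased. We have $L(gf)\le L+L(f)+1$. Also $a^I(t+m,f)$ is $a^I(t,f(e^{-m}\cdot))$ composed with a unitary dilation and the diagonal matrix $F_a(t)/F_a(t+m)$. Now use Lemma \ref{l:tame}.

For (c), insert the partition $1=\sum_m\theta_{t+m}$ of $X_I$. Only $|m|\le L+L(f)+C$ contributes. By (i) and (b) for $X_I$, the family $\theta_{t+m}\Phi^I_t$ is admissible off the vertex of $X_I$, moderately in $|m|$. An atom $a^J(t,f')$ of $X_I$, tensored with the dilation of $L^2(\R^I)$ and multiplied by $f_t$, is $a^{I\cup J}(t,ff')$. This proves (c).

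For (d) we have $e^t[D,g_t]=\sum(\partial_ig)_tG_i$, and $\partial_ig$ vanishes at $x_i=0$. Write $\partial_ig=\sum_{m\ge0}e^{-m}g^m$, with $g^m$ uniformly bounded, supported in $x_i\ge e^{-m-1}$, and of Lipschitz constant $O(e^m)$. Applying (c) at most $k$ times, we express $g^m_tS$ by atoms whose types contain $i$. On these $G_i$ acts by a tame matrix.
\end{proof}

\begin{prop}\label{p:gram}
If $S$ and $S'$ are admissible, then $S^*S'$ is tame and \eqref{e:berry} holds. This is uniform for uniformly admissible families.
\end{prop}

\begin{proof}
By \eqref{e:adm} and Lemma \ref{l:tame}(a), it suffices to treat $S=a^I(t,f)$ and $S'=a^{I'}(t,f')$, moderately in $L=L(f)+L(f')$. We use descending induction on $|I|+|I'|$. Note that $\delta_\la(g_tS')=g_t\delta_\la S'$. So both $S^*S'$ and $S^*\delta_\la S'$ depend on $f,f'$ only through $b=\bar ff'$, and they depend on $b$ linearly.

Suppose $j\in I'\setminus I$. We may multiply $f$ by a function of $x_j$ which equals $1$ on the support of $f'$ and vanishes for $x_j\le e^{-L-1}$. Then Lemma \ref{l:ops}(c) enlarges $I$, and the induction applies. The case $j\in I\setminus I'$ is the same.

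If $I=I'$, write $b=b^*+\sum_{m\le L+C}b^m$, where
$$
b^*=b(x_I,0)\chi(x_{I^c})^2,\qquad b^m=(b-b^*)\,\theta(e^{-m}x_{I^c}).
$$
We have $|b^m|\le C\min(1,e^{L+m})$. After division by this bound, $b^m$ is the product of the functions of two atoms of size $O(1+L+|m|)$ to which Lemma \ref{l:ops}(c) applies. So the induction handles $\sum b^m$, moderately in $L$. The term $b^*$ gives multiplication by $b(x_I,0)$, tensored with $(\chi_t\Phi_t^I)^*\chi_t\Phi_t^I$ or with $(\chi_t\Phi_t^I)^*\delta_\la(\chi_t\Phi_t^I)$. These are covered by (i) for $X_I$.
\end{proof}

\subsection*{Limits}
Put $\Hh=\bigoplus_IL^2((0,\infty)^I;\mathsf K_{X_I})$, and let $\Hh^0$ be the sum over $I\ne\emptyset$. Define the limit of $a^I(t,f)$ to be multiplication by $f(x_I,0)$, with values in the $I$-th summand. Define $S_\infty$ by taking limits in \eqref{e:adm} term by term. Since $\theta_t\Phi^I_t\to0$, the mass of $\chi_t\Phi^I_t$ concentrates where $e^{-t}x_{I^c}\to0$. It follows, first for atoms and then in general, that
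\begin{equation}\label{e:lim}
S(t)^*S'(t)\to S_\infty^*S'_\infty\quad\text{in norm}.
\end{equation}
In particular $\|S(t)\|\to\|S_\infty\|$, so $S_\infty$ is well defined. In the limit, $g_t$ becomes $g$, and $S(t+m)$ becomes $U_mS_\infty$, where $U_m$ now denotes the unitary dilation of $\Hh$.

We record some consequences.
\begin{itemize}
\item $\Aa$ is a $*$-algebra which acts on admissible families. The map $A=S'S^*\mapsto A_\infty=S'_\infty S_\infty^*$ is a homomorphism, and $\|A(t)\|\to\|A_\infty\|$.
\item $\Aa$ contains every negligible family $A$, since $A=(\|A\|^{-1/2}A)\,\|A\|^{1/2}$. If the $A_m$ are uniformly in $\Aa$, then $\sum_me^{-\e|m|}A_m(t+m)\in\Aa$. To see this, take the direct sum of the coefficient spaces and give half of the weight to each factor.
\item If $(1+A)^{-1}$ is uniformly bounded, or if $1+A_\infty$ is invertible, then for large $t$
$$
(1+A)^{-1}=1-S'(1+S^*S')^{-1}S^*\in1+\Aa .
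$$
\item If each $A(t)$ is compact, so is $A_\infty$, because $A_\infty^*A_\infty A_\infty^*=S_\infty(\lim S'^*AS)S'^*_\infty$. The nonzero eigenvalues of $A(t)$ are those of $S^*S'$, so they converge with multiplicities to those of $A_\infty$.
\end{itemize}

\begin{lem}\label{l:cyl}
Let $I\ne\emptyset$ and $\mu\ge1$. Let $g,g'$ be cut-offs supported where $x_i\ge c>0$ for all $i\in I$. Then $g_t(e^tD^{(I)}-i\mu)^{-1}g'_t\in\Aa^0$.
\end{lem}

\begin{proof}
Take the Fourier transform in $e^{-t}x_I$. With $\kappa=(|\xi|^2+\mu^2)^{1/2}$ and $T=(e^tD_I-i\kappa)^{-1}$, the resolvent becomes
$$
\tfrac12(T+T^*)+\frac{\sum G_i\xi_i+\mu}{2\kappa}\,(T-T^*).
$$
By (ii) for $X_I$ we have $(e^tD_I-i)^{-1}=S'S^*$. For $e^m\le\kappa<e^{m+1}$, the resolvent identity gives
$$
T=e^{-m}\bigl[S'\bigl(1+i(1-e^{-m}\kappa)S^*S'\bigr)^{-1}S^*\bigr](t-m).
$$
The middle factor is tame, uniformly in $e^{-m}\kappa\in[1,e]$. So it defines a tame Fourier multiplier. The outer factors do not depend on $\xi$, and they stay admissible when $G_i$ is applied. They become admissible off the vertex of $X$ after tensoring with the dilation of $L^2(\R^I)$ and multiplying by $g_t$ or $g'_t$. Now sum over $m\ge0$.
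\end{proof}

\section{Computations on the Cone}

Let $\vt$ be an annular cut-off. Let $u_t,u'_t$ be families of sections, locally in $\dom D$, such that $\vt_tu_t$ and $\vt_tu'_t$ are admissible off the vertex. Assume that $\vt_te^tDu_t$ and $\vt_te^tDu'_t$ have norm at most $\e(t)$, where $\e(t)$ decreases to $0$ or is identically $0$.

\begin{lem}\label{l:key}
Let $w$ be a radial cut-off supported in the interior of $\{\vt=1\}$. For small $\la\ge0$,
\begin{equation}\label{e:key}
\langle u_t,w_t(u'_{t+\la}-u'_t)\rangle+\frac\la2\langle u_t,\dot w_tu'_{t+\la}\rangle
=O\bigl(\la\om+\la^2+t^{-4}+\la\e\bigr).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{e:berry}, $\langle w_tu_t,U_{-\la}u'_{t+\la}-u'_t\rangle=O(\la\om+\la^2+t^{-4})$. By \eqref{e:V}, both $\VV(w_tu_t)$ and $\VV(\vt_{t+\la}u'_{t+\la})$ are bounded. Hence
$$
\langle w_tu_t,(U_{-\la}-1)u'_{t+\la}\rangle=\la\langle u_t,w_t\VV u'_{t+\la}\rangle+O(\la^2).
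$$
Subtract and apply \eqref{e:virial}.
\end{proof}

Let $\Hh^0_{\rm loc}$ be the space of sections which belong to $\Hh^0$ on each annulus. We call $u\in\Hh^0_{\rm loc}$ a \emph{limit solution} if, for each annular $\vt$, there is a family $u_t$ as above such that $\vt_tu_t$ has the limit $\vt u$. Limit solutions form a vector space. Shifting $t$ shows that it is invariant under $U_m$. We say that $u$ has \emph{degree} $\g$ if $U_{-m}u=e^{\g m}u$ for all real $m$.

\begin{lem}\label{l:real}
A finite-dimensional, dilation invariant space of limit solutions is spanned by solutions of real degree.
\end{lem}

\begin{proof}
On this space $U_\la=e^{-\la B}$ for a matrix $B$. Choose a radial annular $w\ge0$ for which $\langle u,wu'\rangle$ is an inner product on the space. Let $t\to\infty$ and then $\la\to0$ in \eqref{e:key}. We get $\langle u,wBu'\rangle=\frac12\langle u,\dot w_0u'\rangle$. So $B$ is Hermitian for this inner product.
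\end{proof}

We now construct a parametrix on one annulus. Write $\theta=\sum_\alpha\theta^\alpha$, using a partition of unity of small mesh $\sigma$. Choose annular cut-offs $\tilde\theta^\alpha$ equal to $1$ on the support of $\theta^\alpha$. We arrange that their supports in $[0,\infty)^k$ have diameter $O(\sigma)$ and overlap bounded independently of $\sigma$, and that each lies in some $\{x_{i(\alpha)}>0\}$. Let $r_\alpha$ be a value of $r$ on the support of $\tilde\theta^\alpha$, and put
$$
Q(t)=\sum_\alpha\tilde\theta^\alpha_t\,T_\alpha\,\theta^\alpha_t,\qquad
T_\alpha=\bigl(e^tD^{(\{i(\alpha)\})}-i\mu/r_\alpha\bigr)^{-1}.
$$
Then
\begin{equation}\label{e:Q}
e^tDQ(t)=\theta_t+\Kk(t),\qquad \Kk(t)=i\mu e^tr^{-1}Q(t)+\Kk_1(t),
\end{equation}
where
$$
\Kk_1(t)=\sum_\alpha\bigl(e^t[D,\tilde\theta^\alpha_t]
+i\mu(r_\alpha^{-1}-e^tr^{-1})\tilde\theta^\alpha_t\bigr)T_\alpha\theta^\alpha_t .
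$$
We have $\|\Kk_1\|\le C(\sigma+(\sigma\mu)^{-1})$. We fix $\sigma$ small and then $\mu$ large, so that this norm is as small as the next proof requires.

By Lemma \ref{l:cyl}, $Q$ and $\Kk$ lie in $\Aa^0$. They are compact by Rellich's lemma. Factor $\Kk=S'S^*$, with the ranges of $S(t)$ and $S'(t)$ supported in $|\ln r-t|\le C$. The operators $B_j(t)=S(t)^*S'(t+j)$, $j\in\Z$, are tame, and only finitely many are nonzero. Put
$$
\widehat B(z)=\sum_jB_j(\infty)z^j .
$$

\begin{lem}\label{l:roots}
For each $z\ne0$, the limit solutions with $U_{-1}u=ezu$ form a finite-dimensional space. In the annulus $e^{-3}<|z|<e^3$ the function $(1+\widehat B(z))^{-1}$ is meromorphic, and its poles are positive.
\end{lem}

\begin{proof}
The adjoint of \eqref{e:Q} shows that a limit solution satisfies $\theta u=-\Kk_\infty^*u$. On the space in question, $\|\theta u\|$ is equivalent to the norm on any larger annulus. Since $\Kk_\infty$ is compact, the space has finite dimension.

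Each term of $\widehat B(z)^2$ contains a dilate of $\Kk_\infty$. So $\widehat B(z)^2$ is compact, and $1+\widehat B(z)$ is Fredholm of index $0$. Suppose that it has a null vector $\xi\ne0$, and put
$$
v=\sum_{m\in\Z}z^mU_mS'_\infty\xi,\qquad
u=\sum_{m\in\Z}e^mU_mQ_\infty U_{-m}v .
$$
These sums are locally finite. We have $S_\infty^*U_{-m}v=-z^m\xi$. Hence $v\ne0$ and
\begin{equation}\label{e:v}
v+\sum_mU_m\Kk_\infty U_{-m}v=0 .
\end{equation}
Let $v_t=\sum_{|m|\le m_0}z^mS'(t+m)\xi$ and $u_t=\sum_me^mQ(t+m)v_t$. By \eqref{e:Q} and \eqref{e:v}, $e^tDu_t\to0$ on any given annulus if $m_0$ is large. So $u$ is a limit solution, and $U_{-1}u=ezu$.

If $u=0$, then \eqref{e:v} holds with $\Kk_1$ in place of $\Kk$. Since $U_{-1}v=zv$, this gives $\|\theta v\|\le C\|\Kk_{1,\infty}\|\,\|\theta v\|$ with $C$ independent of $\sigma$ and $\mu$, which is impossible. Thus $u\neq0$, and $z>0$ by Lemma \ref{l:real}. The analytic Fredholm theorem ends the proof.
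\end{proof}

Call $\g\in(-1,2)$ \emph{exceptional} if $e^{\g-1}$ or $e^{-\g}$ is a pole. The exceptional set is finite, and it is symmetric under $\g\mapsto1-\g$.

\begin{prop}\label{p:green}
If $\g$ is not exceptional, there are $\delta>0$, a compact set $X_0\subset X$, and operators $\mathcal G_\g$, $C_\g$ depending on $t$ modulo $\Z$, with the following properties.

{\rm(a)} $D\mathcal G_\g=1-C_\g$. For $|\g'-\g|\le\delta$ the operators $\mathcal G_\g:H_{\g'-1}\to H_{\g'}$ and $C_\g:H_{\g'-1}\to L^2(X_0)$ are uniformly bounded, and $C_\g$ is compact.

{\rm(b)} The families $e^{-t-\g m}\theta_{t+m}\mathcal G_\g\theta_t$, $m\in\Z$, are uniformly in $\Aa^0$. Here we replace them by $0$ when $t<0$ or $t+m<0$.

{\rm(c)} Let $\g_-<\g_+$ be non-exceptional, with exactly one exceptional value $\g_0$ between them. Then the limit of $(\mathcal G_{\g_-}-\mathcal G_{\g_+})[D,\chi_t]$, taken on each annulus, has values in the finite-dimensional space of limit solutions of degree $\g_0$.
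\end{prop}

\begin{proof}
Replace $Q(l),S(l),S'(l)$ by $0$ for $l<0$, and let $l$ run over $t+\Z$. Put $\mathbf Q=\sum e^lQ(l)$. Let $\mathbf S$ map a sequence $(\xi_l)$ to $\sum S(l)\xi_l$, and define $\mathbf S'$ in the same way. Then
$$
D\mathbf Q=\sum_{l\ge0}\theta_l+\mathbf S'\mathbf S^*,
$$
and $\mathbf B=\mathbf S^*\mathbf S'$ is the band matrix with entries $B_j(l)$.

Let $\mathbf B^\infty$ be the band matrix with entries $B_j(\infty)$. For small $\delta$, the operator $1+\mathbf B^\infty$ is invertible on $e^{(\g'-1)l}\ell^2$ whenever $|\g'-\g|\le2\delta$. The entries of the inverse are
\begin{equation}\label{e:laurent}
\frac1{2\pi i}\oint_{|z|=e^{\g-1}}z^{l-l'-1}(1+\widehat B(z))^{-1}dz .
\end{equation}
Obtain $\tilde{\mathbf B}$ from $\mathbf B$ by replacing the rows $l<t_0$ by those of $\mathbf B^\infty$. For large $t_0$, a Neumann series gives the inverse $\G=(1+\tilde{\mathbf B})^{-1}$ on all these spaces. Put
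$$
\mathcal G_\g=\mathbf Q(1-\mathbf S'\G\mathbf S^*).
$$
Since
$$
(1+\mathbf S'\mathbf S^*)(1-\mathbf S'\G\mathbf S^*)
=1+\mathbf S'(\tilde{\mathbf B}-\mathbf B)\G\mathbf S^*,
$$
the range of the error $1-D\mathcal G_\g$ is supported in a fixed compact set. We correct $\mathcal G_\g$ by a properly supported elliptic parametrix applied to this error. The new error is compact, which proves (a). The correction affects the families in (b) only when $t+m$ is bounded, and there they are $O(e^{-\delta t})$ by (a).

For (b), by Lemma \ref{l:ops}(b) it suffices to show that the entries
$$
e^{-(\g-1)m+\delta|m|}\,\G(t+m,t)
$$
are uniformly tame. Index sequences by $m=l-t$, and use the $\ell^2$-norms with weights $e^{-(\g-1)m+\delta'|m|}$, for $\delta\le\delta'\le2\delta$. The operator $\G$ is uniformly bounded in each of them. Let $\mathbf B^t$ be the band matrix with frozen entries $B_j(t)$. Then $\G^t=(1+\mathbf B^t)^{-1}$ is tame on each of these spaces. By Lemma \ref{l:tame}(b), the difference $\Delta=\mathbf B^t-\tilde{\mathbf B}$ is tame and $O(1/t)$ from each space to any space with a smaller $\delta'$. The claim now follows from
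$$
\G=\sum_{j<N}\G^t(\Delta\G^t)^j+\G(\Delta\G^t)^N .
$$
This also shows that the entries of $\G$ converge to \eqref{e:laurent}.

For (c), the difference of the integrals \eqref{e:laurent} for $\g_+$ and $\g_-$ is a residue. It equals $e^{(\g_0-1)(l-l')}$ times a polynomial in $l-l'$. So the range of the limit is annihilated by a fixed power of $U_{-1}-e^{\g_0}$. Applied to an admissible family of sections, our operator gives solutions outside $X_0$, and hence a limit solution. The limits of such families are dense in $\Hh^0$. The limit solutions annihilated by a given power of $U_{-1}-e^{\g_0}$ form a finite-dimensional space by Lemma \ref{l:roots}. They have degree $\g_0$ by Lemma \ref{l:real}.
\end{proof}

Let $W_\g=\{\psi\in H_\g\mid D\psi\in H_{\g-1}\}$. Compactly supported sections are dense in $W_\g$, since $|[D,\chi_t]|\le C/r$. Put $L_\g=\mathcal G_{1-\g}^*$. For non-exceptional $\g$, the adjoint of (a) gives
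\begin{equation}\label{e:left}
L_\g D\psi=\psi-C_{1-\g}^*\psi\qquad\text{for }\psi\in W_{\g+\delta}.
\end{equation}
The last term lies in $H_{\g-\delta}$ and depends only on $\psi|_{X_0}$. Computing $L_\g D\mathcal G_\g$ in two ways, we find $L_\g-\mathcal G_\g=L_\g C_\g-C^*_{1-\g}\mathcal G_\g$. This operator maps $H_{\g-1+\delta}$ to $H_{\g-\delta}$. So for annular $\vt$
\begin{equation}\label{e:LG}
e^{-t}\vt_t(L_\g-\mathcal G_\g)\vt_t=O(e^{-2\delta t}).
\end{equation}

By (a), the map $D:W_\g\to H_{\g-1}$ has closed range of finite codimension. The annihilator of the range is $\ker D\cap H_{1-\g}$. Hence $\ker D\cap H_\g$ has finite dimension for $\g<2$. For a solution $\phi$ put
$$
\g(\phi)=\inf\{\g\mid\phi\in H_\g\}.
$$
By \eqref{e:left}, if $\g(\phi)\in(-1,2)$, then $\g(\phi)$ is exceptional.

\section{Solutions of Slow Growth. The Resolvent}

\begin{prop}\label{p:growth}
Let $D\phi=0$ and $\g=\g(\phi)\in[0,1)$. There is $0<E\in\Ff$ with $\dot E/E\to\g$ such that $\vt_t\phi/E(t)$ is admissible off the vertex for every annular $\vt$. The limit of $\phi/E$ is a nonzero limit solution of degree $\g$.
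\end{prop}

\begin{proof}
Choose $\g_\pm=\g\pm\e$ so that $\g$ is the only exceptional value in $[\g_-,\g_+]$. We use the subscripts $\pm$ for the corresponding operators, with a common $\delta$ and $X_0$. Fix an annular $\vt$ equal to $1$ for $e^{-2}\le r\le e^2$.

\emph{Step 1: reduction to finite dimension.} Let $\psi\in H_{\g_+}$ with $D\psi\in L^2(X_0)$, and put
$$
\epsilon_t(\psi)=e^{-\delta t}\Bigl(\|\vt_t\psi\|
+e^{\g_-t}\bigl(\|\psi\|_{L^2(X_0)}+\|D\psi\|\bigr)\Bigr).
$$
For large $t$, \eqref{e:left} gives
$$
(1-\chi_t)\psi=-L_+[D,\chi_t]\psi,\qquad
\chi_t\psi=L_-\bigl([D,\chi_t]\psi+D\psi\bigr)+C^*_{1-\g_-}\psi .
$$
Let $P(t)=(\mathcal G_--\mathcal G_+)[D,\chi_t]$ and $\Pi=\vt_tP\in\Aa^0$. Adding the two equations and using \eqref{e:LG}, we get
$$
(1-\Pi)\vt_t\psi=O(\epsilon_t(\psi)).
$$

The limit $\Pi_\infty$ has finite rank by Proposition \ref{p:green}(c). Let $\widehat\Pi$ be the Riesz projection of $\Pi$ for a small circle around $1$. It has constant finite rank for large $t$, and it equals $\Pi A$ with $A\in\Aa^0$. Moreover $1-\widehat\Pi$ is a uniformly bounded operator times $1-\Pi$.

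Choose a tuple $b_t$ of sections, admissible off the vertex, such that $\widehat\Pi_\infty b_\infty$ is a basis of the range of $\widehat\Pi_\infty$. Put $u_t=P(t)A(t)b_t$. Then $\vt_tu_t$ is a basis of the range of $\widehat\Pi$. The entries of $u_t$ lie in $H_{\g_+}$, solve $Du=0$ outside $X_0$, and are admissible on every annulus. Their limits have degree $\g$. By Proposition \ref{p:green}(a),
\begin{equation}\label{e:core}
\|u_t\|_{L^2(X_0)}+\|Du_t\|=O(e^{-\g_-t}).
\end{equation}

Next choose a tuple $v_t$ with $v_\infty^*u_\infty$ invertible. We take its entries to be finite sums of terms $a^I(t,f)\xi$, with $I\ne\emptyset$, with $f$ and $\xi$ smooth and compactly supported, and with $f$ supported in the interior of $\{\vt=1\}$. Then $\dot v_t$ and $\ddot v_t$ are admissible as well. Multiplying $u_t$ by a tame matrix, we arrange that $v_t^*u_t=1$. We have shown that
\begin{equation}\label{e:repr}
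\vt_t(\psi-u_tv_t^*\psi)=O(\epsilon_t(\psi)).
\end{equation}

\emph{Step 2: symmetry of the reduced equation.} The matrix $B(t)=\dot v_t^*u_t$ is tame. Since $v_{t+m}^*u_t\to e^{\g m}$ and $\ddot v$ is bounded, $B\to\g\,{\rm Id}$. Apply \eqref{e:repr} at time $t+\la$ to the entries of $u_t$. By \eqref{e:core}, on $\{\vt_{t+\la}=1\}$
$$
u_t=u_{t+\la}\bigl(1+\la B(t)+O(\la^2)\bigr)+O(e^{-\delta t}).
$$
Hence $u_{t+\la}-u_t=-\la u_tB+O(\la^2+e^{-\delta t})$ there. Insert this in \eqref{e:key}, with a nonzero $w\ge0$ and $\la=t^{-2}$. For $g=u_t^*w_tu_t$ we obtain
$$
gB=\tfrac12u_t^*\dot w_tu_t+O(\om).
$$
So $gB-B^*g=O(\om)$. The matrix $g$ is tame, and its limit is positive definite.

\emph{Step 3: conclusion.} Put $y=v_t^*\phi$. By \eqref{e:repr}, $\|\vt_t\phi\|\le C(|y|+e^{\g_-t})$, and
$$
\dot y=By+O(e^{-\delta t}|y|+e^{\g_-t}).
$$
Since $\g(\phi)=\g$, the function $|y|e^{-(\g-\e/2)t}$ is unbounded. For large $t$, the equation shows that this function increases whenever it is at least $1$. So it is eventually at least $1$, and $|\dot y-By|/|y|$ is negligible.

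Proposition \ref{p:ode} now provides $E$. By \eqref{e:repr}, $\vt_t\phi/E$ equals $\vt_tu_t\,(y/E)$ up to a negligible term. Other annular cut-offs are reached by shifts, using Lemmas \ref{l:tame}(c) and \ref{l:ops}(b). The limit has degree $\g$ because $E(t+m)/E(t)\to e^{\g m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ind}{\rm(i)}]
Let $N$ be the finite-dimensional space of solutions with $\g(\phi)<1$. The condition $\g(\phi)<0$ and the conditions $\|\theta_t\phi\|=O(E)$, with $E$ as in Proposition \ref{p:growth}, define a finite chain of subspaces of $N$. The space $K=\{\g(\phi)\le0\}$ belongs to the chain. Choose a basis $\phi_a$ adapted to it, and put $\g_a=\g(\phi_a)$.

If $\g_a\ge0$, take $E_a$ from Proposition \ref{p:growth}, the same for all vectors in one step of the chain. If $\g_a<0$, put $E_a=0$; in this case $\theta_t\phi_a$ decays exponentially in $t$. For large $t$ let
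$$
F_a^2=1+\int_{t_0}^tE_a^2,\qquad p_a=\frac{\dot F_a}{F_a}=\frac{E_a^2}{2F_a^2}.
$$
Then $F_a\in\Ff$ and $p_a\to\max(\g_a,0)$.

\emph{The Gram matrix is nondegenerate.} Let $w_t=\partial_t(\chi_t^2)\ge0$. For $\g_a,\g_b\ge0$ the function $\beta_{ab}=\langle\phi_a,w_t\phi_b\rangle/(E_aE_b)$ is tame. Apply \eqref{e:key} with $\la=t^{-2}$ to $\phi_a/E_a$ and $\phi_b/E_b$, in both orders, and subtract the conjugate of one equation from the other. This gives
\begin{equation}\label{e:beta}
\beta_{ab}\,\frac d{dt}\ln\frac{E_a}{E_b}=O(\om).
\end{equation}
If $a$ and $b$ belong to different steps, the logarithm is unbounded, so $\beta_{ab}\to0$. Within one step the limits of $\phi_a/E_a$ are linearly independent, since the basis is adapted. Hence $(\beta_{ab})$ has a positive definite limit, and for large $t$
$$
\frac d{dt}\Bigl\|\chi_t\sum c_a\phi_a\Bigr\|^2
\ge c\sum|c_a|^2E_a^2-Ce^{-\delta t}\sum|c_a|^2 .
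$$
Integrating from a large initial time, we obtain
\begin{equation}\label{e:frame}
\Bigl\|\chi_t\sum c_a\phi_a\Bigr\|^2\asymp\sum|c_a|^2F_a^2 .
\end{equation}

\emph{The Gram matrix is tame.} Now let $\phi_a,\phi_b\in K$, and put $g=\langle\phi_a,\chi_t^2\phi_b\rangle/(F_aF_b)$. Then
\begin{equation}\label{e:g}
\dot g+(p_a+p_b)g=2\beta_{ab}\sqrt{p_ap_b},
\end{equation}
where the right side is to be read as a negligible function if $\g_a<0$ or $\g_b<0$. So for every $j$, the derivative of $F_aF_bg$ is an element of $\Ff[i]$ plus $O(t^{-j-2}F_aF_b)$. Since $t^{-j}F_aF_b$ is eventually monotone, a primitive of the error is a constant plus $O(t^{-j}F_aF_b)$. Thus $g$ is tame, and we have a normalized kernel. The family $\theta_t\phi_a/F_a$ is either negligible or equal to $\sqrt{2p_a}\,\theta_t\phi_a/E_a$. So it is admissible off the vertex and tends to $0$.

\emph{Estimate \eqref{e:berry}.} Put $s_a=\chi_t\phi_a/F_a$ and $\nabla=\partial_t+\VV$. Then $\nabla s_b=\chi_t(\VV-p_b)\phi_b/F_b$, which is bounded by \eqref{e:V}. Therefore
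$$
\langle s_a,\delta_\la s_b\rangle(t)=\int_t^{t+\la}\langle s_a,\nabla s_b\rangle+O(\la^2).
$$
By \eqref{e:virial}, applied with $\chi^2$, and by \eqref{e:g},
$$
\langle s_a,\nabla s_b\rangle=\tfrac12\dot g+\tfrac12(p_a-p_b)g .
$$
We show that both terms are $O(\om)$. By \eqref{e:g}, $\dot g$ is tame. Lemma \ref{l:tame}(a) for $g$ and $\dot g$, with $\la=t^{-2}$, gives $\dot g=O(\om)$.

For the second term we may assume $p_a\ge p_b$. If $p_b=0$, we use \eqref{e:g} directly. Otherwise multiply \eqref{e:g} by $(p_a-p_b)/(p_a+p_b)$ to get
$$
(p_a-p_b)|g|\le|\dot g|+(p_a-p_b)|\beta_{ab}| .
$$
We also have
$$
\frac d{dt}\ln\frac{E_a}{E_b}=p_a-p_b+\frac12\frac d{dt}\ln\frac{p_a}{p_b}.
$$
Since $p_a/p_b\ge1$ lies in $\Ff$, the last term is either eventually nonnegative or integrable. So \eqref{e:beta} gives $(p_a-p_b)\beta_{ab}=O(\om)$.
\end{proof}

The results of Section 2 now hold for all admissible families on $X$. Let $\Psi_t$ be the tuple of all $\phi_a/F_a$, and fix a compactly supported cut-off $\tilde\chi$ equal to $1$ near the support of $\chi$. The family $\tilde\chi_t\Psi_t$ is admissible. Indeed, the entries in $K$ come from atoms. If $\g_a>0$, decompose $\tilde\chi_t\phi_a/F_a$ by the $\theta_{t-m}$. The coefficients $E_a(t-m)/F_a(t)$ are $e^{-\g_am}$ times a moderately tame function, so Lemma \ref{l:ops} applies.

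\begin{proof}[Proof of Theorem \ref{t:ind}{\rm(ii)}]
Choose $\g=1-\e\in(\frac12,1)$ with no exceptional value in $[\g,1)$. Then $D:W_\g\to H_{\g-1}$ has kernel $N$, and its range is the annihilator $K^\perp$ of $K$. Let $\mathcal G^0:H_{\g-1}\to W_\g$ be bounded and a right inverse on $K^\perp$. Put $\mathcal G=\mathcal G_\g+\mathcal G^0C_\g$. If $f\in K^\perp$, then $C_\g f=f-D\mathcal G_\g f\in K^\perp$, so $D\mathcal Gf=f$.

We claim that
$$
T(t)=e^{-t}\tilde\chi_t\mathcal G\tilde\chi_t\in\Aa^0,
$$
and likewise for any other compactly supported cut-offs. By Proposition \ref{p:green}(a), the term $\mathcal G^0C_\g$ contributes an operator which decays exponentially in $t$. The same holds for the parts of $\mathcal G_\g$ whose source or target lies in a fixed compact set. The remaining blocks are
\begin{equation}\label{e:blocks}
e^{-t}\theta_{t-m}\mathcal G_\g\theta_{t-m'}=e^{-\g m-(1-\g)m'}A_{m'-m}(t-m'),
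\qquad m,m'\ge-C,
\end{equation}
where the $A_j$ are the families of Proposition \ref{p:green}(b). Summation proves the claim.

Let $\pi_t\in\Aa$ be the orthogonal projection onto $\tilde\chi_tK$. Write $1=\chi+\sum_i\rho^i$ with cut-offs $\rho^i$ supported in $x_i\ge c>0$, and choose cut-offs $\tilde\rho^i$ of the same kind, equal to $1$ on the support of $\rho^i$. Consider the row of operators
$$
J(t)=\Bigl(T(1-\pi_t),\ \
\bigl(\tilde\rho^i_t(e^tD^{(\{i\})}-i)^{-1}\tilde\rho^i_t\bigr)_{1\le i\le k},\ \
\tilde\chi_t\Psi_t\Bigr).
$$
It maps $H\oplus H^k\oplus\C^{\dim N}$ into $\dom D$. Put $J'=(e^tD-i)J$. Since $\tilde\chi_t(1-\pi_t)$ has values in $K^\perp$, the first entry of $J'$ lies in $\tilde\chi_t^2+\Aa$. The next entries lie in $(\tilde\rho_t^i)^2+\Aa$, and the last one is admissible. Thus
$$
J'J'^*\in q_t+\Aa,\qquad q=\tilde\chi^4+\sum_i(\tilde\rho^i)^4\ge1 .
$$

We show that $J'$ has a uniformly bounded right inverse. Let $\|(e^tD-i)\psi\|\le1$. The section $\rho_t^i\psi$ is the image of the bounded section $(e^tD-i)\rho^i_t\psi$ under the corresponding entry of $J$. The section $f=e^tD(\chi_t\psi)$ is bounded, and $f=\tilde\chi_tf\in K^\perp$. Hence $\pi_tf=0$ and
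$$
T(1-\pi_t)f=\tilde\chi_t\mathcal GD(\chi_t\psi)=\chi_t\psi-\tilde\chi_t\phi
\qquad\text{for some }\phi\in N .
$$
Here $\|\tilde\chi_t\phi\|\le C$. By \eqref{e:frame}, $\phi$ has bounded coordinates with respect to $\Psi_t$. So $\psi$ is the image under $J$ of a vector of bounded norm, as required.

It follows that $(J'J'^*)^{-1}\in q_t^{-1}+\Aa$, and
$$
(e^tD-i)^{-1}=JJ'^*(J'J'^*)^{-1}\in\Aa . \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ind}{\rm(iii)}]
For bounded $t$ the assertion follows from bounded geometry. For large $t$, by the last formula it suffices to bound $\|1_BJ\|_p$ for boxes $B$ of side $e^t$. The last entry of $J$ has fixed finite rank. The middle entries are covered by (iii) for the $X_i$ and Lemma \ref{l:weyl}.

By the weighted bounds for $\mathcal G$, the operator $\theta_{t-m}T(1-\pi_t)$ has norm $O(e^{-\g m})$ into the graph norm of $e^{t-m}D$, for $-C\le m\le t$. Its range is supported in an annulus, which is covered by the cylinders. Since bound (a) of Lemma \ref{l:weyl} is local, its $p$-norm is $O(e^{-\g m})$. The part of $T(1-\pi_t)$ supported in $r\le2$ is bounded in the same way by elliptic regularity, if $p>n$. Summing over $m$ completes the induction.
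\end{proof}

\section{The Limit Operator. The Decomposition Formulas}

We return to $M_R$ and put $t=\ln R$. We choose one normalized kernel $\Phi^Z$ for each completed face, and use it on all copies of that face.

\begin{proof}[Proof of Theorem \ref{t:spec}]
Take a partition of unity $\rho_I$ subordinate to \eqref{e:charts}, and functions $\tilde\rho_I$ supported in $O_I$ and equal to $1$ on the support of $\rho_I$. We choose them as fixed smooth functions of $x/R$, independent of $x_i$ near $x_i=0$ and near $x_i=R$. For large fixed $\mu$ put
$$
Q=\sum_I\tilde\rho_I(RD^{(I)}-i\mu)^{-1}\rho_I .
$$
Then $(RD_R-i\mu)Q=1+\Kk$ with $\|\Kk\|\le\frac12$.

Use Theorem \ref{t:ind}(ii), the resolvent identity and Lemma \ref{l:cyl}. They show that $Q$ and $\Kk$ have the form $S'S^*$, where $S$ and $S'$ are sums of admissible families transplanted from $X$ to the sets $O_I$. The mass of $\Phi_t^Z$ in $\{r<R\}$ concentrates in $r=o(R)$. So a transplanted atom, whichever chart it comes from, differs by $o(1)$ from a finite sum of maps
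$$
\xi\mapsto R^{-d(Z)/2}\,1_{\{r<R\}}\,\Phi^Z_t\,(f\xi)(u/R),
$$
composed with fixed bounded operators. Here $f$ has compact support in the open cube of $Z$. Hence these families have limits with values in $\Hh_M$, and \eqref{e:lim} holds for them.

It follows that $A(R)=(RD_R-i\mu)^{-1}=Q(1+\Kk)^{-1}$ has the form $S'S^*$ for families satisfying \eqref{e:lim}. As in Section 2, the limit $A_\infty$ is compact, and the nonzero eigenvalues of $A(R)$ converge to those of $A_\infty$. The resolvent identity passes to the limit:
$$
A_\infty-A_\infty^*=2i\mu A_\infty A_\infty^*=2i\mu A^*_\infty A_\infty .
$$

Let $\xi$ be smooth with compact support in the open cube of $Z$, and put $\psi_R=R^{-d(Z)/2}\chi_{t-1}\Phi^Z_t\,\xi(u/R)$. Since $R[D_Z,\chi_{t-1}]\Phi_t^Z\to0$, the family $RD_R\psi_R$ has the limit $\sum G_i\partial_{u_i}\xi$. Therefore
$$
A_\infty\Bigl(\sum G_i\partial_{u_i}-i\mu\Bigr)\xi=\xi .
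$$
So the normal operator $A_\infty$ has dense range and is injective. The operator $\DD=A_\infty^{-1}+i\mu$ is self-adjoint and has all the required properties.
\end{proof}

\begin{rem}
The boundary conditions of $\DD$ can be read from the operator $J$ of Section 4. At a vertex they come from the homogeneous limits of the solutions with $0<\g(\phi)<1$ on the corresponding piece. For one hypersurface these are the extended $L^2$-solutions, with $\g(\phi)=\frac12$. They give the scattering Lagrangians of \cite{HMM1,PW2}.
\end{rem}

\begin{lem}\label{l:c}
For every model $X$, the function $\Theta_X(\tau)$ has a limit as $\tau\to\infty$.
\end{lem}

\begin{proof}
Let $f$ be a compactly supported cut-off, and let $j\ge p$. The positive compact operators $f_t(1+e^{2t}D^2)^{-j}f_t$ form a family in $\Aa$, so their eigenvalues converge. By Lemma \ref{l:weyl}(b), the $l$-th eigenvalue is $O(l^{-2})$, uniformly in $t\ge0$. Hence the traces converge.

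The function $e^{-\la^2}$ can be approximated within $\e(1+\la^2)^{-p}$ by linear combinations of the functions $(1+\la^2)^{-j}$, $j\ge p$. So $\Tr f_t\exp(-e^{2t}D^2)f_t$ converges. The same holds on each $X_I$. Consequently
$$
\int_X\kappa^X_\tau\,\prod_i\chi\bigl(x_i/(L\sqrt\tau)\bigr)^2
$$
converges as $\tau\to\infty$, for each $L\ge1$. By \eqref{e:tail}, it differs from $\Theta_X(\tau)$ by $O(e^{-cL^2})$, uniformly for $\tau\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:det}]
By Lemma \ref{l:weyl}(a) on $M_R$ with $s=R$, the operator $RD_R$ has at most $C(1+\la)^p$ eigenvalues in $[-\la,\la]$. With Theorem \ref{t:spec} this gives $\Tr e^{-\tau R^2D_R^2}\to\Tr e^{-\tau\DD^2}$. Let $\Tr^*$ denote the trace without the small eigenvalues. Then $\Tr^*e^{-\tau R^2D_R^2}\le Ce^{-c\tau}$ for $\tau\ge1$ and large $R$.

We write $d=d(Z)$. By \eqref{e:heat}, for $\tau\le1$,
$$
\Tr e^{-\tau R^2D_R^2}=\sum_Z(\pi\tau)^{-d/2}\Theta_Z(R^2\tau)+\Ee_R(\tau),
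\qquad|\Ee_R(\tau)|\le Ce^{-c/\tau}.
$$
By Lemma \ref{l:c}, $\Ee_R$ has a pointwise limit $\Ee_\infty$, and
$$
\Tr e^{-\tau\DD^2}=\sum_Z(\pi\tau)^{-d/2}c_Z+\Ee_\infty(\tau).
$$
Hence $\z_{\DD^2}$ is meromorphic and regular at $0$.

Let $\z^*_R$ be the $\z$-function of $D_R^2$ without the small eigenvalues. Splitting its Mellin integral at time $R^2$ gives
\begin{equation}\label{e:split}
\z_R^*(z)=\sum_Z\frac{(2R)^d}{\G(z)}\int_0^{R^2}\tau^{z-1}
\frac{\Theta_Z(\tau)-c_Z}{(4\pi\tau)^{d/2}}\,d\tau+R^{2z}\xi_R(z),
\end{equation}
where
\begin{align*}
\G(z)\xi_R(z)=\sum_Z\frac{\pi^{-d/2}c_Z}{z-d/2}
&+\int_0^1\tau^{z-1}\Bigl(\Ee_R(\tau)-\sum_{\la\ \rm small}e^{-\tau R^2\la^2}\Bigr)d\tau\\
&+\int_1^\infty\tau^{z-1}\Tr^*e^{-\tau R^2D_R^2}\,d\tau .
\end{align*}
We have $\xi_R(0)=\sum_{d=0}c_Z-h$ exactly. Since $R\la\to0$ for the small eigenvalues, dominated convergence gives $\xi_R\to\z_{\DD^2}$ uniformly near $z=0$. Differentiating \eqref{e:split} at $0$, we obtain
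$$
\ln{\det}^*_\z D_R^2=\sum_Z(2R)^d\ell_Z(R)-2\Bigl(\sum_{d=0}c_Z-h\Bigr)\ln R
+\ln{\det}_\z\DD^2+o(1).
$$
Finally, for $d\ge1$, Lemma \ref{l:c} gives
$$
\ell_Z(R)-\ell_Z=\int_{R^2}^\infty\frac{\Theta_Z(\tau)-c_Z}{(4\pi\tau)^{d/2}}\,\frac{d\tau}\tau=o(R^{-d}).
\qedhere
$$
\end{proof}

The completed pieces determine all the $X_I$, and hence all the completed faces. So Corollary \ref{c:paste} follows by subtraction.

\begin{proof}[Proof of Theorem \ref{t:eta}]
First, $\bar\eta(D_R)=\bar\eta(D)$ modulo $\Z$. This is the familiar argument for one hypersurface. In a smooth family, the derivative of $\bar\eta$ modulo $\Z$ is the integral of a local density supported where the operator varies \cite{Gi}. If we stretch one collar at a time, this integral is the same as for the product of a circle of varying length with the hypersurface. There the spectrum is symmetric and the kernel has constant dimension, so the integral vanishes.

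By \eqref{e:odd}, for $\tau\le1$,
$$
\sqrt\tau\,\Tr RD_Re^{-\tau R^2D_R^2}=R\sqrt\tau\,\Xi(R^2\tau)+\Ee'_R(\tau),
\qquad|\Ee'_R(\tau)|\le Ce^{-c/\tau}.
$$
The left side converges as $R\to\infty$, for each $\tau$. Taking $\tau$ small, we see that $s\,\Xi(s^2)$ has a limit $b$ as $s\to\infty$. Hence $\Ee'_R$ has a limit $\Ee'_\infty$, and
$$
\sqrt\tau\,\Tr\DD e^{-\tau\DD^2}=b+\Ee'_\infty(\tau).
$$
Splitting the integral for $\eta_{D_R}(0)$ at time $R^2$, we obtain
$$
\eta_{D_R}(0)-\sum_{\la\ \rm small}{\rm sign}\,\la=\eta_X(R)+\eta_\infty+o(1),
$$
where
$$
\sqrt\pi\,\eta_\infty=\int_0^1\Ee'_\infty(\tau)\frac{d\tau}\tau
+\int_1^\infty\Tr\DD e^{-\tau\DD^2}\frac{d\tau}{\sqrt\tau}.
$$
The small eigenvalues include all the zero eigenvalues. Therefore
$$
\bar\eta(D)=\tfrac12\bigl(\eta_X(R)+\eta_\infty+h\bigr)+o(1)\mod\Z .
$$
The continuous function $\eta_X(R)$ thus converges modulo $2\Z$, and hence it converges. Its derivative with respect to $\ln R$ tends to $2b/\sqrt\pi$, so $b=0$. It follows that the $\eta$-function of $\DD$ is entire, with the value $\eta_\infty$ at $0$.
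\end{proof}

\appendix
\section{A non-oscillation theorem for almost Hermitian systems}

The goal is to construct the field $\Ff$ and to prove Proposition \ref{p:ode}. Algebraic differential equations over maximal Hardy fields are treated in \cite{ADH}, and non-oscillation for definable systems in \cite{LMS}. We need systems of any size over a field which is also closed under analytic functions, so we give a direct proof. It combines Levinson's method \cite{Le} with a form of Kaplansky's minimal polynomial argument from valuation theory.

``Definable'' means definable in $\R_{\rm an}$, the real field with the restricted analytic functions. This structure is o-minimal \cite{DD}. We use the following facts from \cite{vdD}: definable sets and maps admit finite $C^1$ cell decompositions, nonempty definable families admit definable selections, and $\dim(\overline V\setminus V)<\dim V$.

Consider sets of germs of $C^1$ functions at $+\infty$ which contain $t$ and are closed under differentiation and under composition with all definable functions $\R^l\to\R$. The definable germs form such a set. By Zorn's lemma there is a maximal one, which we call $\Ff$. Composition with the sign function shows that each element has eventually constant sign. So $\Ff$ is a field of eventually monotone germs.

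A \emph{moving set} is a family $V_t=\{z\mid(h(t),z)\in V\}$, with $V$ definable and $h\in\Ff^l$. Its dimension is eventually constant. If it is nonempty, it contains a point with coordinates in $\Ff$. If it has dimension $0$, it consists of finitely many such points.

\begin{lem}\label{l:ext}
Let a $C^1$ germ $z(t)\in\R^d$ satisfy $\dot z=g(h,z)$, with $g$ definable and $h\in\Ff^l$. If $z$ eventually avoids every moving set of dimension less than $d$, then $z\in\Ff^d$.
\end{lem}

\begin{proof}
Let $f$ be definable and let $\tilde h$ be any tuple in $\Ff$. Take a $C^1$ cell decomposition adapted to $f$. The point $\tilde h(t)$ eventually stays in one cell $C$. By the hypothesis, $(\tilde h,z)$ eventually stays in the union of the cells which are open in $C\times\R^d$. By connectedness it stays in one of them. So $f(\tilde h,z)$ is $C^1$, and its derivative is a germ of the same form. These germs form a set of the kind considered above, and it contains $\Ff$. Now use maximality.
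\end{proof}

In particular, every solution of $\dot z=a+bz$ with $a,b\in\Ff$ lies in $\Ff$. Indeed, for $w\in\Ff$ the function $(z-w)e^{-\int b}$ is eventually monotone. So either $z=w$ or $z$ eventually avoids $w$. Hence $\Ff$ is closed under integration and exponentials.

Let $\Lambda={\rm diag}(\dot E_j/E_j)$ with $0<E_j\in\Ff$.

\begin{lem}\label{l:lev}
Let $0<\rho\in\Ff$. Let $g(t,y)$ be continuous and Lipschitz in $y$ with constant $\om(t)$, and let $g(t,0)=O(\om\rho)$. For each sufficiently large $t_0$, the equation $\dot y=\Lambda y+g(t,y)$ has a unique solution $y=o(\rho)$ with prescribed values $y_j(t_0)$ for those $j$ with $E_j=o(\rho)$.
\end{lem}

\begin{proof}
Such solutions are the fixed points of
$$
y_j\mapsto E_j(t)\Bigl(c_j+\int_{t_j}^tE_j^{-1}g_j(\cdot,y)\Bigr).
$$
Here $t_j=t_0$ and $c_j$ is prescribed if $E_j=o(\rho)$, while $t_j=\infty$ and $c_j=0$ otherwise. Each $\rho/E_j$ is monotone and $\om$ is integrable. So for large $t_0$ this map is a contraction for the norm $\sup_{t\ge t_0}|y|/\rho$, and its values are $o(\rho)$.
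\end{proof}

Applying the lemma to $y-E_je_j$ with $\rho=E_j$, we recover Levinson's theorem. If $\Omega$ is continuous and $O(\om)$, then $\dot y=(\Lambda+\Omega)y$ has a basis of solutions
\begin{equation}\label{e:lev}
E_j\,(e_j+o(1)).
\end{equation}

\begin{thm}\label{t:hardy}
Let $B$ be a matrix over $\Ff[i]$ such that $B-B^*$ is integrable. Then every solution of $\dot z=Bz$ has its entries in $\Ff[i]$.
\end{thm}

\begin{proof}
By definable choice, a unitary matrix over $\Ff[i]$ diagonalizes $B+B^*$. Its entries are bounded, so its derivative is integrable. Separating real and imaginary parts, we may assume that
$$
\dot z=(\Lambda+\Omega)z,\qquad z(t)\in\R^q,
$$
with $\Omega$ integrable and defined over $\Ff$. Suppose $z\notin\Ff^q$.

\emph{Step 1: every approximation can be improved.} We claim that for each $w\in\Ff^q$ there is a nonzero $v\in\Ff^q$ with
\begin{equation}\label{e:improve}
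z-w=v+o(|v|).
\end{equation}
The difference $y=z-w$ solves $\dot y=(\Lambda+\Omega)y+b$ with $b\in\Ff^q$. Choose $v'\in\Ff^q$ with $\dot v'=\Lambda v'+b$, such that each $v'_j/E_j$ tends to $0$ or to $\pm\infty$. By Lemma \ref{l:lev}, the equation for $y$ has a solution $v'+o(|v'|)$. By \eqref{e:lev},
$$
y=v'+v''+o(|v'|+|v''|),\qquad v''=\sum c_jE_je_j .
$$
The choice of $v'$ gives $|v'+v''|\asymp|v'|+|v''|$. So $v=v'+v''$ satisfies \eqref{e:improve}.

Let $\Cc$ be the set of $0<\rho\in\Ff$ such that $z-w=O(\rho)$ for some $w\in\Ff^q$. By \eqref{e:improve}, for each $\rho\in\Cc$ there is $\rho'\in\Cc$ with $\rho'=o(\rho)$. Call a germ \emph{tiny} if it is $O(\rho)$ for all $\rho\in\Cc$. By \eqref{e:improve} again, $z-w$ is not tiny for any $w\in\Ff^q$.

For a moving set $V_t$, the distance $\dist(z,V_t)$ is either tiny or eventually larger than some element of $\Cc$. Indeed, suppose it is not $O(\rho)$, and choose $w$ with $z-w=o(\rho)$. The element $\dist(w,V_t)/\rho$ of $\Ff$ is unbounded, so it tends to infinity.

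\emph{Step 2: a set of least dimension.} Choose a moving set $V_t$ of least dimension $d$ at tiny distance from $z$. Then $d\ge1$. By the last observation, if we partition $V_t$ into finitely many moving sets, one of them is still at tiny distance. Partition its regular part according to the largest Pl\"ucker coordinate of the tangent space, and then into cells. After permuting the coordinates we may write $z=(z_1,z_2)\in\R^d\times\R^{q-d}$. We may then assume that $V_t$ is the graph of a map $\varphi_t$ over an open subset of $\R^d$, which is $C^1$ in $(t,z_1)$ and satisfies $\|d\varphi_t\|\le C$.

The set $\overline V_t\setminus V_t$ has smaller dimension, so its distance from $z$ exceeds some $\rho_0\in\Cc$. Choose $w\in\Ff^q$ on $V_t$ with $z-w=o(\rho_0)$. Then $\varphi_t$ is defined on the closed ball of radius $c\rho_0$ around $w_1$, for a small constant $c$. Otherwise, following the graph over a segment from $w_1$, we would reach $\overline V_t\setminus V_t$ too close to $z$.

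Extend $\varphi_t$ from this ball to $\R^d$ by the nearest point retraction. The extension is uniformly Lipschitz, and $z_2-\varphi_t(z_1)$ is tiny.

\emph{Step 3: the projected equation.} Consider
$$
\dot{\hat z}_1=(\Lambda_1+\Omega_{11})\hat z_1+\Omega_{12}\,\varphi_t(\hat z_1).
$$
For $y=\hat z_1-z_1$ this reads
$$
\dot y=\Lambda_1y+\Omega_{11}y+\Omega_{12}\bigl(\varphi_t(z_1+y)-z_2\bigr).
$$
Lemma \ref{l:lev} applies with every $\rho\in\Cc$. Choose $\rho_1\in\Cc$ which is $o(E_j)$ for all $E_j\in\Cc$, and take a solution $y=o(\rho_1)$. For every $\rho\in\Cc$ with $\rho\le\rho_1$, the indices with $E_j=o(\rho)$ are the same, namely those with $E_j\notin\Cc$. So there is a solution which is $o(\rho)$ and has the same data as $y$ at a large time $t_0$. By uniqueness it equals $y$. Thus $y$ is tiny.

Consequently $\hat z=(\hat z_1,\varphi_t(\hat z_1))$ is at tiny distance from $z$. Let $V'_t\subset\R^d$ be a moving set of dimension less than $d$. By the minimality of $d$, the distance from $z$ to the graph of $\varphi_t$ over $V'_t$ exceeds an element of $\Cc$. So $\hat z_1$ eventually avoids $V'_t$. Lemma \ref{l:ext} gives $\hat z\in\Ff^q$. This contradicts Step 1.
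\end{proof}

\begin{proof}[Proof of Proposition \ref{p:ode}]
Fix $N\ge2$. Choose matrices $B_N$ and $g_N=g_N^*$ over $\Ff[i]$ within $O(t^{-N})$ of $B$ and $g$. Pass to the coordinates $g_N^{1/2}y$. The derivative of $g_N^{1/2}$ is integrable, so the equation $\dot y=B_Ny$ becomes one to which Theorem \ref{t:hardy} applies. After diagonalizing its Hermitian part, our function satisfies
$$
\dot y=(\Lambda+\Omega+\Omega')y .
$$
Here $\Omega$ is integrable and defined over $\Ff[i]$, $\Omega'$ is continuous and $O(t^{-N})$, and $\Lambda\to\g\,{\rm Id}$. The changes of coordinates and their inverses are bounded matrices over $\Ff[i]$.

By \eqref{e:lev}, $|y|\asymp E$ for one of the functions $E=E_j$, and $\dot E/E\to\g$. We keep the same $E$ for all $N$. Lemma \ref{l:lev} with $\rho=t^{2-N}E$ gives a solution $\xi=o(\rho)$ of
$$
\dot\xi=(\Lambda+\Omega)\xi+\Omega'y .
$$
By Theorem \ref{t:hardy}, $y-\xi$ has its entries in $\Ff[i]$. So, in the original coordinates, $y/E$ is within $O(t^{2-N})$ of a vector over $\Ff[i]$. Since $N$ is arbitrary, $y/E$ is tame. Its limit is nonzero because $|y|\asymp E$.
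\end{proof}

\end{document}
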